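\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{Le}{Lemma}
\newtheorem{ThS}{Theorem}
\newenvironment{pf}{\par\noindent{\bf Proof.} }{\hspace*{\fill}\rule{2mm}{2mm}\par\medskip}

\begin{document}

\title{The Empire Colouring Problem is NP-Complete\\ for up to $6r-2$ Colours}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Heawood showed that $6r$ colours suffice for any planar map whose empires
have $r$ countries each. McGrae and Zito proved that deciding whether
$s\geq 3$ colours suffice is NP-hard for $s\leq 6r-4$ when $r\geq 3$, and
for $s\leq 6$ when $r=2$. We prove that the problem is NP-complete for
every $r\geq 2$ and every $s$ with $3\leq s\leq 6r-2$. The only value
left is $s=6r-1$. We do not settle it, but we show that the gadget behind
our reduction does not exist there. For graphs of thickness at most $r$
we obtain a complete dichotomy: $s$-colourability is NP-complete whenever
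$s\geq 3$ and at least one such graph needs more than $s$ colours.
\end{abstract}

\section{Introduction}

An {\em $r$-empire graph} is a planar graph $G$ whose vertices, called
{\em countries}, are partitioned into {\em empires} of size $r$. Its
{\em reduced graph} $R(G)$ is the simple graph on the set of empires in
which two distinct empires are adjacent if some edge of $G$ joins them.
For fixed $r$ and $s$, the {\em empire colouring problem} $s$-COL$_r$ asks
whether $R(G)$ has a proper colouring with $s$ colours.

The problem goes back to Heawood \cite{H}, who deduced from Euler's
formula that $6r$ colours are always enough. Jackson and Ringel \cite{JR}
proved this best possible for all $r\geq 2$, by constructing maps with
$6r$ mutually adjacent empires. The same notion has been studied in graph
drawing under the name of planar split thickness \cite{E}.

The complexity of $s$-COL$_r$ was investigated by McGrae and Zito
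\cite{MZ}. They classified the problem completely on trees, and proved
hardness results for linear forests and for general planar graphs. As far
as we know, their range for general planar graphs has not been extended
since. The following table compares it with the range obtained here
(Theorem \ref{main}).
\begin{center}
\begin{tabular}{l|ll|ll}
 & \multicolumn{2}{c|}{McGrae and Zito} & \multicolumn{2}{c}{this paper}\\
 & NP-hard & open & NP-hard & open\\ \hline
$r=2$ & $3\leq s\leq 6$ & $7\leq s\leq 11$ & $3\leq s\leq 10$ & $s=11$\\
$r\geq 3$ & $3\leq s\leq 6r-4$ & $6r-3\leq s\leq 6r-1$ &
$3\leq s\leq 6r-2$ & $s=6r-1$
\end{tabular}
\end{center}
So the classification now misses one value of $s$ for each $r\geq 2$.
That value remains open.

As in \cite{MZ}, the reduction rests on a gadget whose reduced graph is
$K_{s+1}$ minus an edge. This graph, familiar from Haj\'os' construction
\cite{Ha}, forces its two non-adjacent vertices to share a colour. The
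difficulty is to draw it while leaving enough countries of these two
empires unused. The gadgets of \cite{MZ} consist of $r$ planar layers
with one country unused. For $s=6r-2$ such a drawing holds at most
$18r^2-9r-3$ edges, three fewer than needed, and the statement of the
Jackson--Ringel theorem provides no unused countries at all. We give a
direct construction in which the two special empires use at most three
countries between them. Its basic piece, a zigzag path joined to two fixed
vertices, is borrowed from the work of Beineke and Harary \cite{BH} on the
thickness of complete graphs. The use of cyclic symmetry is also classical
in this subject.

Empire colouring is closely related to the colouring of graphs of
{\em thickness} at most $r$, that is, unions of $r$ planar graphs. The
hardness ranges of \cite{MZ} hold for this class too. In Theorem
\ref{thick} we extend them to every $s\geq 3$ for which the answer is not
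always yes. Dichotomies of this form are known for list colouring of
planar graphs \cite{DDJP}.

Section \ref{red} defines the gadget that we need and derives the
reduction from it. Section \ref{gad} constructs the gadget. Section
\ref{planar} proves the two main theorems and discusses the remaining
case.

We write $s$-COL for ordinary $s$-colourability, which is NP-complete for
every $s\geq 3$, and $\leq_p$ for polynomial-time reducibility. In our
constructions empires may have fewer than $r$ countries, since they can be
padded with isolated vertices. We use repeatedly that planarity is
preserved when two disjoint planar graphs are glued at one vertex or
joined by one edge.

\section{A Useful Reduction}
\label{red}

Let $r\geq 2$ and $s\geq 3$. An {\em $(s,r)$-copier} is a planar graph
whose countries are partitioned into two {\em terminal} empires ${\bf u}$
and ${\bf v}$ and $s-1$ {\em ordinary} empires, subject to the following
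conditions.
\begin{enumerate}
\item[{\bf C0}] Every ordinary empire has at most $r$ countries.
\item[{\bf C1}] Empire ${\bf u}$ has one country, and ${\bf v}$ has at
  most $r-1$.
\item[{\bf C2}] The reduced graph is $K_{s+1}$ minus the edge
  $\{{\bf u},{\bf v}\}$.
\end{enumerate}
By {\bf C2}, a colouring of ${\bf u}$ and ${\bf v}$ extends to an
$s$-colouring of the copier if and only if they have the same colour.

\begin{ThS}
\label{reduction}
If an $(s,r)$-copier exists then {\rm $s$-COL $\leq_p$ $s$-COL$_r$}. The
reduction has linear size, and it produces connected planar graphs whose
reduced graphs have maximum degree at most $2s-1$.
\end{ThS}
\begin{pf}
Let $F$ be an instance of $s$-COL. We may assume that $F$ is connected and
has an edge. For each vertex $x$ of $F$, of degree $d$ say, number the
edges at $x$ from $1$ to $d$ and take $d$ disjoint copies
$D_1,\ldots,D_d$ of the copier. Let the terminals ${\bf u}$ and ${\bf v}$
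of $D_i$ be the empires ${\bf x}^{i-1}$ and ${\bf x}^i$. For
$2\leq i\leq d$, identify the single ${\bf u}$-country of $D_i$ with one
of the ${\bf v}$-countries of $D_{i-1}$. The resulting chain is planar. By
{\bf C1}, each of ${\bf x}^0,\ldots,{\bf x}^d$ has at most $r-1$ countries
in it. The chains of different vertices are disjoint.

Now suppose that $\{x,y\}$ is the $i$th edge at $x$ and the $j$th edge at
$y$. Add one new country to ${\bf x}^i$ and one to ${\bf y}^j$, and join
the two. They form a connected component of their own, so the graph stays
planar. Each empire receives at most one new country, so it has at most
$r$ in total. Pad all empires to size $r$ and call the result $G$.

In any $s$-colouring of $R(G)$ the empires ${\bf x}^0,\ldots,{\bf x}^d$
have the same colour, and giving that colour to $x$ defines a proper
colouring of $F$. Conversely, given an $s$-colouring of $F$, assign the
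colour of $x$ to every ${\bf x}^i$ and extend to each copier separately.
Hence $R(G)$ is $s$-colourable if and only if $F$ is.

There are $|V(F)|+2s|E(F)|$ empires. An ordinary empire has degree $s$ in
$R(G)$, and a terminal has degree at most $2(s-1)+1$. Finally, $R(G)$ is
connected. So, as long as $G$ is disconnected, some empire has countries
in two different components. Joining these two countries preserves
planarity and does not change $R(G)$, and we repeat this until $G$ is
connected.
\end{pf}

\section{Gadgetry}
\label{gad}

This section proves the following result.

\begin{ThS}
\label{copier}
An $(s,r)$-copier exists for all $r\geq 2$ and $3\leq s\leq 6r-2$.
\end{ThS}

Deleting an ordinary empire from an $(s,r)$-copier leaves an
$(s-1,r)$-copier. It is therefore enough to treat $s=6r-2$, where there
are $6r-3$ ordinary empires. Lemma \ref{large} does this for $r\geq 3$,
and Lemma \ref{two} for $r=2$.

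\paragraph{Stacking.}
To {\em stack} a new vertex in a face of a plane graph bounded by a cycle
is to place it inside the face and join it to all vertices of the cycle.
Given a triangular face $XX'Y_1$ and an integer $h$, we {\em fill} the
face by stacking $Y_2$ in $XX'Y_1$, then $Y_3$ in $XX'Y_2$, and so on up
to $Y_h$. This creates a path $Y_1,\ldots,Y_h$ whose vertices are all
adjacent to both $X$ and $X'$. Both operations preserve planarity.

\paragraph{Graceful Orderings.}
An ordering $p_1,\ldots,p_h$ of $\{1,\ldots,h\}$ is {\em graceful} if the
differences $|p_{j+1}-p_j|$ take each of the values $1,\ldots,h-1$ once.
These are the graceful labellings of paths, introduced by Rosa \cite{Ro}.
The next lemma is a special case of known results about them (see
\cite{FFG}), and we include a proof for completeness.

\begin{Le}
\label{grace}
For every $h\geq 2$ there is a graceful ordering of $\{1,\ldots,h\}$ that
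starts with $1$, and there is one that starts with $2$.
\end{Le}
\begin{pf}
The zigzag $1,h,2,h-1,\ldots$ proves the first claim. For the second claim
and $h=2,3,4$, use $(2,1)$, $(2,3,1)$ and $(2,3,1,4)$. For $h\geq 5$, take
by induction a graceful ordering $q_1,\ldots,q_{h-3}$ with $q_1=2$, and
consider
\[2,\ h,\ 1,\ h-q_1,\ \ldots,\ h-q_{h-3}.\]
The last $h-3$ terms are $3,\ldots,h-1$ in some order. The first three
differences are $h-2$, $h-1$ and $h-3$, and the others are
$1,\ldots,h-4$.
\end{pf}

\paragraph{Cyclic Gadgets.}
For $r\geq 3$ we divide the ordinary empires into three classes of size
$2r-1$. Filled triangles supply almost all adjacencies. What they miss is
a cycle within each class and a perfect matching between each two classes,
and these come from the frames that carry the triangles.

\begin{Le}
\label{large}
For every $r\geq 3$ there is a $(6r-2,r)$-copier in which ${\bf v}$ has
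two countries.
\end{Le}
\begin{pf}
Put $h=r-1$ and $m=2h+1$. The $3m=6r-3$ ordinary empires are ${\bf a}_i$,
${\bf b}_i$ and ${\bf c}_i$ for $i\in\mathbb{Z}_m$. The indices $i$ and
$t$ below range over $\mathbb{Z}_m$. Using Lemma \ref{grace}, fix graceful
orderings $p$ and $q$ of $\{1,\ldots,h\}$ with $p_1=1$ and $q_1=2$.

The {\em first frame} has countries
\[A_t\in{\bf a}_t,\qquad B'_t\in{\bf b}_{t+4},\qquad C'_t\in{\bf c}_{t+4}.\]
Draw the cycle
$A_0B'_0C'_0A_1B'_1C'_1\cdots A_{m-1}B'_{m-1}C'_{m-1}$, and inside it draw
the chords $A_tA_{t+1}$ and $B'_tA_{t+1}$. Stack the country of ${\bf u}$
in the outer face. Stack a country of ${\bf v}$ in the face bounded by
$A_0A_1\cdots A_{m-1}$. Each triangle $A_tA_{t+1}B'_t$ is a face.

The {\em second frame} has countries
\[B_t\in{\bf b}_t,\qquad C_t\in{\bf c}_{t+2},\qquad A'_t\in{\bf a}_{t+1}.\]
Draw the antiprism formed by the cycles $B_0\cdots B_{m-1}$ and
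$C_0\cdots C_{m-1}$ and the edges $B_tC_t$ and $B_{t+1}C_t$. Stack a
country of ${\bf v}$ in each of its two faces of length $m$. Stack $A'_t$
in the face $C_tC_{t+1}B_{t+1}$. Each of the triangles $B_tB_{t+1}C_t$ and
$C_tC_{t+1}A'_t$ is now a face.

For every $t$, fill the following three faces with paths
$Y_1,\ldots,Y_h$.
\begin{center}
\begin{tabular}{llll}
$X$ & $X'$ & $Y_1$ & empire of $Y_j$\\ \hline
$A_t$ & $A_{t+1}$ & $B'_t$ & ${\bf b}_{t+2q_j}$\\
$B_t$ & $B_{t+1}$ & $C_t$ & ${\bf c}_{t+2p_j}$\\
$C_t$ & $C_{t+1}$ & $A'_t$ & ${\bf a}_{t-1+2p_j}$
\end{tabular}
\end{center}
For $j=1$ the last column agrees with the empires already assigned,
because $q_1=2$ and $p_1=1$. Finally, identify the ${\bf v}$-country of
the first frame with one of the two ${\bf v}$-countries of the second. The
resulting graph is planar.

Empire ${\bf u}$ has one country and ${\bf v}$ has $2\leq r-1$, so
{\bf C1} holds. Each ordinary empire has exactly one country in position
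$j$ of a path, for each $j\in\{1,\ldots,h\}$. Its only other country is
one of the $A_t$, $B_t$ or $C'_t$. It therefore has $h+1=r$ countries, and
{\bf C0} holds.

It remains to check {\bf C2}. The country of ${\bf u}$ is adjacent to all
of the $A_t$, $B'_t$ and $C'_t$, and ${\bf v}$ is adjacent to all of the
$A_t$, $B_t$ and $C_t$. So both terminals are adjacent to every ordinary
empire. They are not adjacent to each other.

Consider two empires of the same class. Because $p$ and $q$ are graceful,
the path edges join all such pairs whose indices differ by
$\pm2,\pm4,\ldots,\pm2(h-1)$. As $m$ is odd, these are all the non-zero
residues except $\pm 2h\equiv\mp1$. The pairs at difference $\pm1$ are
joined by the edges $A_tA_{t+1}$, $B_tB_{t+1}$ and $C_tC_{t+1}$.

For empires of different classes, the next table gives the values of $d$
for which the stated adjacency holds for all $i$. The middle column comes
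from the edges $XY_j$ and $X'Y_j$, and the last column from one family of
frame edges.
\begin{center}
\begin{tabular}{lll}
adjacency & from the filled faces & from the frames\\ \hline
${\bf a}_i\sim{\bf b}_{i+d}$ & $2q_j,\ 2q_j-1$, that is $1,\ldots,2h$ &
$d=0$, by $A'_tB_{t+1}$\\
${\bf b}_i\sim{\bf c}_{i+d}$ & $2p_j,\ 2p_j-1$, that is $1,\ldots,2h$ &
$d=0$, by $B'_tC'_t$\\
${\bf c}_i\sim{\bf a}_{i+d}$ & $2p_j-3,\ 2p_j-4$, that is $-2,\ldots,2h-3$
& $d=-3$, by $C'_tA_{t+1}$
\end{tabular}
\end{center}
Each row lists $2h+1=m$ consecutive integers, and hence all residues. So
the ordinary empires are pairwise adjacent.
\end{pf}

\paragraph{A Gadget for Two Countries.}
A $(10,2)$-copier has at most $20$ countries and at least
$54=3\cdot 20-6$ edges. It must therefore be a triangulation in which no
adjacency between empires is repeated. We describe one explicitly.

\begin{Le}
\label{two}
There is a $(10,2)$-copier.
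\end{Le}
\begin{pf}
The ordinary empires are $\{i,i'\}$ for $i=1,\ldots,9$, and the terminals
are $\{u\}$ and $\{v\}$. Draw the cycle of length ten formed by the paths
\[P=(3,4',8,6,2,7)\qquad\mbox{and}\qquad Q=(3,1,5,9,4,7).\]
Inside it draw the chords
\[\{4',1\},\ \{4',5\},\ \{8,5\},\ \{6,5\},\ \{6,9\},\ \{2,9\},\ \{2,4\}.\]
Their ends advance monotonically along $P$ and $Q$, so they do not cross.
Outside the cycle draw the edge $\{3,7\}$. This edge bounds one face
together with $P$, in which we stack $u$, and one face together with $Q$,
in which we stack $v$. Then stack the remaining eight countries in
triangular faces, in the following order:
\[
\begin{array}{llll}
1'\mbox{ in }(u,6,8), & 9'\mbox{ in }(u,8,1'), &
7'\mbox{ in }(8,1',9'), & 5'\mbox{ in }(u,2,7),\\
2'\mbox{ in }(v,1,3), & 8'\mbox{ in }(v,3,2'), &
6'\mbox{ in }(v,4,7), & 3'\mbox{ in }(5,6,9).
\end{array}
\]
The graph is planar and satisfies {\bf C0} and {\bf C1}. The
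neighbourhoods of the ordinary countries are as follows.
\[
\begin{array}{c|l|l}
i & \mbox{neighbours of }i & \mbox{neighbours of }i'\\ \hline
1 & 2',3,4',5,v & 6,7',8,9',u\\
2 & 4,5',6,7,9,u & 1,3,8',v\\
3 & 1,2',4',7,8',u,v & 5,6,9\\
4 & 2,6',7,9,v & 1,3,5,8,u\\
5 & 1,3',4',6,8,9,v & 2,7,u\\
6 & 1',2,3',5,8,9,u & 4,7,v\\
7 & 2,3,4,5',6',u,v & 1',8,9'\\
8 & 1',4',5,6,7',9',u & 2',3,v\\
9 & 2,3',4,5,6,v & 1',7',8,u
\end{array}
\]
Each row contains a country of each of the other ten empires, and $u$ is
not adjacent to $v$. This is {\bf C2}.
\end{pf}

\section{General Planar Graphs}
\label{planar}

We can now prove our main result.

\begin{ThS}
\label{main}
Let $r\geq 2$ and $s$ be fixed positive integers. If $3\leq s\leq 6r-2$
then {\rm $s$-COL$_r$} is {\rm NP}-complete, even on connected planar
graphs in which each empire is adjacent to at most $2s-1$ others. If
$s\leq 2$ or $s\geq 6r$ then it is solvable in polynomial time.
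\end{ThS}
\begin{pf}
Membership in NP is clear, and hardness follows from Theorems
\ref{reduction} and \ref{copier}. For $s\leq 2$ we test whether the
reduced graph is edgeless or bipartite. For $s\geq 6r$ the answer is
always yes \cite{H}.
\end{pf}

Under the Exponential Time Hypothesis, $s$-COL cannot be solved in time
$2^{o(|V|+|E|)}$ for any $s\geq 3$ \cite{IPZ}. Our reduction has linear
size, so the same hypothesis excludes $2^{o(n)}$-time algorithms for maps
with $n$ countries throughout the range $3\leq s\leq 6r-2$.

For graphs of given thickness no gap remains. Let $\chi_r$ be the largest
chromatic number of a graph of thickness at most $r$. We assume that such
a graph is presented together with a partition of its edges into $r$
planar {\em layers}. The proof below replaces each edge by a gadget made
from a non-colourable graph, which is a standard device. The point is to
choose a gadget whose two ends never have edges in a common layer.

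\begin{ThS}
\label{thick}
Let $r\geq 2$ and $s$ be fixed positive integers. Deciding whether a graph
of thickness at most $r$ is $s$-colourable is {\rm NP}-complete if
$3\leq s<\chi_r$, and is solvable in polynomial time otherwise.
\end{ThS}
\begin{pf}
The cases $s\leq 2$ and $s\geq\chi_r$ are immediate, as is membership in
NP. For $s=3$ the problem is NP-hard already on planar graphs \cite{GJS}.
So let $4\leq s<\chi_r$.

Call a graph {\em bad} if it has thickness at most $r$, has no isolated
vertices, and is not $s$-colourable. Bad graphs exist. Among those with
the fewest edges, let $W$ be one with the most vertices, and fix its
layers. If the edges at each vertex all belonged to a single layer, then
each component of $W$ would be planar, and $W$ would be $4$-colourable
\cite{AH}. So some vertex $z$ has an edge in a layer $L$ and an edge
outside $L$.

Form $W'$ by splitting $z$ into a vertex $z'$, which takes the edges of
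$z$ in $L$, and a vertex $z''$, which takes the others. Each layer remains
planar. The graph $W'$ has no isolated vertices, the same number of edges
as $W$, and one more vertex. By the choice of $W$ it is $s$-colourable.
Every $s$-colouring of $W'$ gives $z'$ and $z''$ different colours, since
otherwise it would colour $W$. By permuting colours, any two different
colours can be prescribed on $z'$ and $z''$.

Given an instance $F$ of $s$-COL, replace each edge $\{x,y\}$ by a copy of
$W'$ with $z'=x$ and $z''=y$. The new graph is $s$-colourable if and only
if $F$ is. In every layer of $W'$, one of $z'$ and $z''$ is isolated. So
each layer of the new graph arises from the edgeless graph on $V(F)$ by
attaching planar graphs at single vertices, and is planar.
\end{pf}

It is known that $\chi_2\geq 9$, by an example of Sulanke \cite{Ga}, and
that $\chi_r\geq 6r-2$ for $r\geq 3$ (see \cite[Section 9]{W}). Theorem
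\ref{thick} therefore gives hardness for $3\leq s\leq 8$ when $r=2$, and
for $3\leq s\leq 6r-3$ when $r\geq 3$. Any improvement of these lower
bounds extends the ranges automatically.

We finish with the case $s=6r-1$ of the empire colouring problem. The next
lemma shows that the range in Theorem \ref{copier} is best possible.

\begin{Le}
Let $r\geq 2$. Suppose that a planar graph has reduced graph $K_{6r}$
minus the edge $\{{\bf u},{\bf v}\}$, and that all empires other than
${\bf u}$ and ${\bf v}$ have at most $r$ countries. Then ${\bf u}$ and
${\bf v}$ have at least $r+2$ countries between them. In particular there
is no $(6r-1,r)$-copier.
\end{Le}
\begin{pf}
If ${\bf u}$ and ${\bf v}$ have $\ell$ countries in total, then Euler's
formula gives
\[3r(6r-1)-1\ \leq\ 3\bigl(r(6r-2)+\ell\bigr)-6.\]
Hence $3\ell\geq 3r+5$, and $\ell\geq r+2$. Condition {\bf C1} allows only
$\ell\leq r$.
\end{pf}

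This rules out our gadget but not other reductions. We have found neither
a hardness proof nor a polynomial-time algorithm for $(6r-1)$-COL$_r$. An
algorithm would follow if, for each $r$, only finitely many minimal
non-$(6r-1)$-colourable graphs occur as reduced graphs of $r$-empire
graphs. We leave this as an open question.

\end{document}
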